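\documentclass[abstract=true]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{yhmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\,\mathrm{d}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\e{\mathrm{e}}
\def\Ex{\mathcal{E}_{\mathbf{P}}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\Cdim{C_{\mathrm{dim}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\clip}[1]{\wideparen{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Sharp Learning Rates for Gaussian Support Vector Machines on Data with Low Intrinsic Dimension}
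\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case learning rate of least-squares support vector machines with Gaussian kernels when the target function has smoothness $\alpha$ and the inputs lie on a subset of $\R^d$ of box-counting dimension $\varrho$. For all $\alpha>0$ and $\varrho\in(0,d]$ this rate is $(\log^{d-\varrho}(n)/n)^{2\alpha/(2\alpha+\varrho)}$. It is attained with exponentially high probability by a training validation scheme that knows neither $\alpha$ nor $\varrho$. For $\varrho<d$ no choice of bandwidth and regularization parameter does better, even if it is made by an oracle, and hence Gaussian SVMs miss the minimax rate $n^{-2\alpha/(2\alpha+\varrho)}$ by exactly this logarithmic factor. On smooth $\varrho$-dimensional manifolds, in contrast, the same scheme attains the minimax rate without any logarithm.
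\end{abstract}

\section{Introduction}
Nonparametric regression escapes the curse of dimensionality if the inputs occupy only a low-dimensional part of $\R^d$. For a target function of smoothness $\alpha$ and inputs of intrinsic dimension $\varrho$, the benchmark is the rate $n^{-2\alpha/(2\alpha+\varrho)}$ of Stone \cite{Stone}. It is natural to ask whether standard learning methods, which are told nothing about the geometry of the data, reach this benchmark.

For support vector machines (SVMs) with Gaussian kernels, Hamm and Steinwart \cite{HS} came within a logarithmic factor. They measure the intrinsic dimension by box counting and obtain the rate $n^{-2\alpha/(2\alpha+\varrho)}\log^{d+1}n$, with $\log^{\varrho+1}n$ in place of $\log^{d+1}n$ on smooth manifolds. Related results for Gaussian kernels on low-dimensional sets \cite{LSY,TWCD,YD} also carry powers of $\log n$. The factor $\log^{d+1}n$ is the place where the ambient dimension re-enters the rate. To our knowledge it has remained open whether such a factor is caused by the proofs or by the method.

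In this work we answer this question. Under the assumptions of \cite{HS} we show that the worst-case rate of the Gaussian least-squares SVM is
\begin{align}\label{eqn:rate_intro}
\left(\frac{\log^{d-\varrho}n}{n}\right)^{\frac{2\alpha}{2\alpha+\varrho}}
\end{align}
for all $\alpha>0$ and all real $\varrho\in(0,d]$. For $\varrho<d$ our lower bound holds with probability tending to one, simultaneously for all bandwidths $\gamma>0$ and all regularization parameters $\lambda>0$, and already for H\"older targets. The minimax rate for such targets has no logarithm, so the dependence on $d$ in (\ref{eqn:rate_intro}) is a property of the Gaussian SVM. If the inputs also lie on a smooth manifold of dimension $d'$, then $d'$ takes the place of $d$. In particular, the logarithm disappears under the usual manifold assumption $d'=\varrho$.

The upper bounds are attained adaptively. It suffices to fix $\lambda=n^{-2}$ and to select $\gamma$ on a validation set. This works for every $\varrho>0$, whereas the adaptive result in \cite{HS} requires $\varrho\geq1$.

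One of our tools may be of independent interest. Lemma \ref{lem:comparison} compares the truncated $L_2$-norm on an $N$-dimensional function space with the empirical norm. It needs no assumption on the distribution, holds with exponentially high probability, and has a remainder of order $N/n$ where covering arguments give $N\log(n)/n$.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:upper} contains the upper bounds and Section \ref{sec:lower} the lower bounds, and both end with a discussion of earlier work. The proofs are collected in Appendix \ref{sec:appendix}. We consider regression only and do not revisit the classification results of \cite{HS}.

\section{Preliminaries}\label{sec:prelim}
Let $\P$ be a distribution on $\R^d\times[-M,M]$ with marginal $\P_X$ and regression function $f^*(x)=\E(Y|X=x)$. We observe $D=((x_1,y_1),\ldots,(x_n,y_n))$ drawn from $\P^n$. The excess least-squares risk of a function $f$ is
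\begin{align*}
\Ex(f):=\E(Y-f(X))^2-\E(Y-f^*(X))^2=\norm{f-f^*}_{L_2(\P_X)}^2 .
\end{align*}
We write $\norm{\cdot}$ for the Euclidean norm and $\cN(S,\varepsilon)$ for the least number of closed $\ell_\infty$-balls of radius $\varepsilon$ that cover $S$. The first of the following two assumptions is taken from \cite{HS}. The second is used only where we say so.
\begin{description}
\item[(DIM)] For constants $\Cdim\geq1$ and $\varrho\in(0,d]$, the bound $\cN(\supp\P_X,\varepsilon)\leq\Cdim\varepsilon^{-\varrho}$ holds for all $\varepsilon\in(0,1)$.
\item[(MAN)] We have $\supp\P_X\subset\cM$, where $\cM$ is a fixed compact subset of an embedded $C^\infty$-submanifold of $\R^d$ of dimension $d'\geq\varrho$.
\end{description}
If (MAN) is not assumed, we put $d':=d$. Our rates are expressed by
\begin{align}\label{eqn:rn}
h_n:=\left(\frac{\log^{d'-\varrho}n}{n}\right)^{\frac{1}{2\alpha+\varrho}}\qquad\text{and}\qquad r_n:=h_n^{2\alpha}.
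\end{align}

\begin{exa}
Every bounded support satisfies (DIM) with $\varrho=d$. A compact smooth manifold satisfies (DIM) and (MAN) with $\varrho=d'$ equal to its dimension. In both cases $r_n=n^{-2\alpha/(2\alpha+\varrho)}$.
\end{exa}

\begin{exa}\label{exa:cantor}
Let $\theta:=\varrho/d$ and $q:=2^{-1/\theta}\leq1/2$. For $k\in\N$ put $\delta:=q^k$ and
\begin{align*}
A_k:=\Big\{(1-q)\sum_{j=0}^{k-1}\sigma_jq^j:\sigma\in\{0,1\}^k\Big\}\subset[0,1].
\end{align*}
If the digits of two points first differ at position $j$, their distance lies between $(1-2q)q^j+\delta$ and $q^j$. Hence $A_k$ consists of $2^k=\delta^{-\theta}$ points that are $\delta$-separated, and for every $j$ it is covered by $2^j$ intervals of length $q^j$. The product $A_k^d$ therefore has $\delta^{-\varrho}$ points and satisfies (DIM) with $\Cdim=2^d$. The closure of $\bigcup_kA_k^d$, a Cantor dust if $\varrho<d$, has covering numbers of exact order $\varepsilon^{-\varrho}$.
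\end{exa}

Smoothness is measured as in \cite{HS}. For $\alpha>0$ let $s:=\lfloor\alpha\rfloor+1$ and
\begin{align*}
\Delta_t^sf(x):=\sum_{j=0}^s\binom sj(-1)^{s-j}f(x+jt),\qquad |f|_{B^\alpha_{2,\infty}(\P_X)}:=\sup_{t\in\R^d\setminus\{0\}}\frac{\norm{\Delta_t^sf}_{L_2(\P_X)}}{\norm t^\alpha}.
\end{align*}

\begin{dfn}
Fix $\alpha,\varrho,\Cdim,M$ and $R>0$. The \emph{Besov class} $\cB$ consists of all $\P$ satisfying (DIM) for which $f^*$ has a Borel version on $\R^d$ with $\norm{f^*}_{L_\infty(\R^d)}\leq R$ and $|f^*|_{B^\alpha_{2,\infty}(\P_X)}\leq R$. For the \emph{H\"older class} $\cH$ we require instead that the partial derivatives of $f^*$ of orders $0,\ldots,\lceil\alpha\rceil-1$ are bounded by $R$, and that those of highest order are H\"older continuous with exponent $\alpha+1-\lceil\alpha\rceil$ and constant $R$.
\end{dfn}

After enlarging $R$ by a constant factor, $\cB$ contains $\cH$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$, on the parameters of the class, and on $\cM$ if (MAN) is assumed. They may change from line to line. We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants.

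Let $H_\gamma$ be the reproducing kernel Hilbert space (RKHS) of $k_\gamma(x,x')=\exp(-\norm{x-x'}^2/\gamma^2)$ on $\R^d$. The Gaussian least-squares SVM, also known as Gaussian kernel ridge regression, is
\begin{align}\label{eqn:svm}
f_{D,\lambda,\gamma}:=\argmin_{f\in H_\gamma}\ \lambda\norm f_{H_\gamma}^2+\frac1n\sum_{i=1}^n(y_i-f(x_i))^2 .
\end{align}
Predictions are made with $\clip f_{D,\lambda,\gamma}$, where $\clip t:=\max\{-M,\min\{t,M\}\}$. The training validation SVM (TV-SVM) is specified by finite candidate sets $\Lambda_n$ and $\Gamma_n$. It solves (\ref{eqn:svm}) on the first $\lfloor n/2\rfloor+1$ observations $D_1$ for all $(\lambda,\gamma)\in\Lambda_n\times\Gamma_n$. It then returns the clipped solution $\clip f_{D_1,\lambda_{D_2},\gamma_{D_2}}$ with the least squared error on the remaining observations $D_2$.

\section{Learning Rates for Regression}\label{sec:upper}
We start with an oracle inequality. It contains a free parameter $h$, the resolution at which $f^*$ is approximated, which may be smaller than the bandwidth.

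\begin{thm}\label{thm:oracle}
Let $\P\in\cB$ and $\epsilon>0$. Let $n\geq2$, $\lambda\in(0,1]$, $0<h\leq\gamma\leq1$ and $\tau>0$, and put $\ell:=\log(n/\lambda)$. Then, with probability at least $1-3\e^{-\tau}$,
\begin{align}\label{eqn:oracle}
\Ex(\clip f_{D,\lambda,\gamma})\leq C\left(\lambda h^{-\varrho-\epsilon}\e^{\gamma^2/(4h^2)}+h^{2\alpha}+\big(1+(\gamma^2\ell)^{-\varrho/2}\big)\frac{\ell^{d}}{n}+\frac\tau n\right),
\end{align}
where $C$ also depends on $\epsilon$.

If (MAN) holds and $(\gamma^2\ell)^k\leq\gamma^2\lambda/n$ for some $k\in\N$, then (\ref{eqn:oracle}) holds with $\ell^{d'}$ in place of $\ell^d$ and a constant that also depends on $k$.
\end{thm}

For polynomially small $\lambda$ we can take $h$ of order $\gamma/\sqrt{\log n}$. This leads to the rate in (\ref{eqn:rn}).

\begin{cor}\label{cor:rates}
Let $\P\in\cB$, with or without (MAN). Fix $b>1$ and choose $\lambda_n\asymp n^{-b}$ and $\gamma_n\asymp h_n\sqrt{\log n}$. Then for all $n\geq2$ and $\tau>0$, with probability at least $1-\e^{-\tau}$,
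\begin{align*}
\Ex(\clip f_{D,\lambda_n,\gamma_n})\leq C\Big(r_n+\frac\tau n\Big).
\end{align*}
Here $C$ also depends on $b$ and on the constants implicit in the choice of $\lambda_n$ and $\gamma_n$.
\end{cor}

The admissible values of $b$ do not depend on $\alpha$, $\varrho$ or $d$. Only the bandwidth therefore has to be learned from the data.

\begin{thm}\label{thm:adaptive}
Let $\Lambda_n:=\{n^{-2}\}$ and $\Gamma_n:=\{2^{-j}:j=0,\ldots,\lfloor\log^2n\rfloor\}$. Let $\alpha>0$, $\varrho\in(0,d]$ and $\P\in\cB$. Then for all $n\geq3$ and $\tau>0$, with probability at least $1-\e^{-\tau}$, the TV-SVM satisfies
\begin{align*}
\Ex(\clip f_{D_1,\lambda_{D_2},\gamma_{D_2}})\leq C\left(\frac{\log^{d-\varrho}n}{n}\right)^{\frac{2\alpha}{2\alpha+\varrho}}+C\,\frac\tau n .
\end{align*}
Under (MAN) the exponent $d-\varrho$ can be replaced by $d'-\varrho$. In particular, on a compact smooth $\varrho$-dimensional manifold the bound is $C(n^{-2\alpha/(2\alpha+\varrho)}+\tau/n)$.
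\end{thm}

\begin{rmk}
The following heuristic explains the exponent $d-\varrho$. An SVM with polynomially small $\lambda$ that resolves details of size $h$ behaves like a polynomial of degree about $\log n$ on cells of size $h\log n$. About $(h\log n)^{-\varrho}$ such cells meet the support. On a $\varrho$-dimensional manifold each polynomial has about $\log^\varrho n$ relevant coefficients, and the logarithms cancel. On a fractal all $\log^dn$ coefficients may be relevant, and each of them fits noise.
\end{rmk}

We now relate these bounds to the closest results known to us.
\begin{description}
\item[SVMs with shrinking bandwidth.] For $\varrho=d$, Eberts and Steinwart \cite{ES} reach the minimax rate up to an arbitrarily small power of $n$. Corollary 3.4 and Theorem 3.8 of \cite{HS} give $n^{-2\alpha/(2\alpha+\varrho)}\log^{d+1}n$. Rebalancing their oracle inequality yields $(\log^{d+1}(n)/n)^{2\alpha/(2\alpha+\varrho)}$. We lower the exponent of the logarithm in this expression from $d+1$ to $d-\varrho$, and on manifolds from $\varrho+1$ to $0$. The conditions $\varrho\geq1$ and $b\geq(2\alpha+d)/(2\alpha+\varrho)$ discussed in \cite[Remark 3.9]{HS} are no longer needed.
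\item[SVMs with fixed bandwidth.] Rates without logarithms were proved by Lin and Brown \cite{LB} for the periodic white noise model, and by Lin and Reimherr \cite{LR} for Sobolev targets on full-dimensional domains. Both use exponentially small $\lambda$. The idea that $\log(1/\lambda)$ governs the resolution underlies these papers and our choice of $h$. They do not treat low-dimensional supports.
\item[Gaussian processes and manifolds.] The contraction rates in \cite{VZ} for cubes, in \cite{YD} for manifolds, and in \cite{TWCD} for manifolds and sets of low box-counting dimension contain logarithmic factors. The same is true of the rates for logistic classification in \cite{LSY}. The last two papers develop Gaussian approximation under intrinsic smoothness assumptions, which is complementary to our subject.
\item[Truncated least squares.] For an $N$-dimensional space, \cite[Theorem 11.3]{GKKW} bounds the expected error by a multiple of the approximation error plus $N\log(n)/n$. Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} remove the logarithm in expectation, with constant one in front of the approximation error, and show that this form of the bound has no high-probability version. Theorem \ref{thm:general} shows that a high-probability version exists once a larger constant is allowed.
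\end{description}

\section{Lower Bounds}\label{sec:lower}
The main result of this section shows that the logarithm in Theorem \ref{thm:adaptive} cannot be reduced by any tuning of the SVM.

\begin{thm}\label{thm:lower}
Let $0<\varrho<d$, and let $\alpha,M,R>0$ and $\Cdim\geq1$ be arbitrary. There is a $c>0$ such that for every sufficiently large $n$ some $\P\in\cH$ satisfies
\begin{align*}
\inf_{\lambda>0,\ \gamma>0}\Ex(\clip f_{D,\lambda,\gamma})\geq c\left(\frac{\log^{d-\varrho}n}{n}\right)^{\frac{2\alpha}{2\alpha+\varrho}}
\end{align*}
with probability at least $1-n^{-c}$.

For every integer $d'\in(\varrho,d]$ the same holds with exponent $d'-\varrho$ and a distribution that also satisfies (MAN) for $\cM=[-1,1]^{d'}\times\{0\}^{d-d'}$.
\end{thm}

The infimum is taken after the data have been drawn. The theorem thus covers cross validation, empirical Bayes, and rules that know $\P$. Since clipping never increases $\Ex$, it also applies to the unclipped SVM. For comparison we record what arbitrary estimators can achieve.

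\begin{prop}\label{prop:minimax}
For all $\alpha>0$ and $\varrho\in(0,d]$ we have
\begin{align*}
\inf_{D\mapsto f_D}\ \sup_{\P\in\cH}\E\,\Ex(f_D)\asymp n^{-\frac{2\alpha}{2\alpha+\varrho}},
\end{align*}
where the infimum runs over all estimators.
\end{prop}

Integrating the tail bound of Corollary \ref{cor:rates}, and using Theorem \ref{thm:lower} for $\varrho<d$ and Proposition \ref{prop:minimax} for $\varrho=d$, we arrive at the exact rate.

\begin{cor}\label{cor:exact}
For all $\alpha>0$ and $\varrho\in(0,d]$, and for both $\mathcal P=\cH$ and $\mathcal P=\cB$,
\begin{align*}
\inf_{D\mapsto(\lambda_D,\gamma_D)}\ \sup_{\P\in\mathcal P}\E\,\Ex(\clip f_{D,\lambda_D,\gamma_D})\asymp\left(\frac{\log^{d-\varrho}n}{n}\right)^{\frac{2\alpha}{2\alpha+\varrho}}.
\end{align*}
Consequently, Gaussian SVMs attain the minimax rate on $\cH$ if and only if $\varrho=d$.
\end{cor}

\begin{rmk}
As is usual for worst-case bounds, the unfavorable distributions depend on $n$. We make no claim about the rate for one fixed distribution. Those in our proofs have finite support, but this is inessential. One may move mass $n^{-2}$ to a measure whose support is the limit set of Example \ref{exa:cantor}. With probability at least $1-1/n$ the sample is unaffected, and the support then has covering numbers of exact order $\varepsilon^{-\varrho}$.
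\end{rmk}

The following earlier lower bounds are related to ours.
\begin{description}
\item[Minimax bounds.] The lower bound in Proposition \ref{prop:minimax} is Stone's \cite{Stone} for integer $\varrho$, and it is posed as a conjecture for other $\varrho$ in \cite[Remark 3.6]{HS}. Nakada and Imaizumi \cite{NI} give a bound of this type under a Minkowski dimension assumption. Our proof is the standard one and is included for completeness. Such bounds cannot detect the logarithm in Theorem \ref{thm:lower}.
\item[Bounds for specific methods.] Castillo, Kerkyacharian and Picard \cite{CKP} show that a logarithmic factor is unavoidable in the contraction rate of their heat kernel priors on manifolds. That is a different phenomenon, since the SVM loses nothing on manifolds. Li, Zhang and Lin \cite{LZL} prove that kernel ridge regression with a fixed kernel saturates for very smooth targets, however $\lambda$ is chosen. In Theorem \ref{thm:lower} the bandwidth is free as well, and the loss occurs for every $\alpha$.
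\end{description}

\appendix
\section{Proofs and Auxiliary Results}\label{sec:appendix}
Section \ref{sec:dimension} approximates $H_\gamma$ by finite-dimensional spaces, and Section \ref{sec:general} turns such approximations into risk bounds. Sections \ref{sec:proofs_upper} and \ref{sec:proofs_lower} prove the upper and the lower bounds. We write $\langle f,g\rangle_D:=\frac1n\sum_if(x_i)g(x_i)$ and $\norm{\cdot}_D$ for the associated seminorm, and we use the same notation for vectors in $\R^n$.

\subsection{Dimension Estimates}\label{sec:dimension}
We use four known facts. For (G1) and (G2) see \cite[Section 4.4]{SC}, for (G3) see \cite[Theorem 10.12]{Wen}, and for (G4) see \cite[Corollary 4.36]{SC}.
\begin{description}
\item[(G1)] For every $x_0\in\R^d$ an orthonormal basis of $H_\gamma$ is given by
\begin{align*}
e_\nu(x):=\sqrt{2^{|\nu|}/\nu!}\,\Big(\frac{x-x_0}{\gamma}\Big)^\nu k_\gamma(x,x_0),\qquad\nu\in\N_0^d .
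\end{align*}
\item[(G2)] If $g$ is entire on $\mathbb C^d$, real on $\R^d$, and the following integral is finite, then $g\in H_\gamma$ and
\begin{align*}
\norm g_{H_\gamma}^2=\Big(\frac2{\pi\gamma^2}\Big)^d\int_{\mathbb C^d}|g(z)|^2\e^{-4\norm{\operatorname{Im}z}^2/\gamma^2}\d z .
\end{align*}
\item[(G3)] Let $g\in L_2(\R^d)$ be continuous, and let its Fourier transform $\int g(x)\e^{-i\omega\cdot x}\d x$ vanish for $\norm\omega>1/h$. Then $\norm g_{H_\gamma}^2\leq(\pi\gamma^2)^{-d/2}\e^{\gamma^2/(4h^2)}\norm g_{L_2(\R^d)}^2$.
\item[(G4)] For $g\in H_\gamma$ the derivative of order $m$ in any unit direction satisfies $|\partial^mg|^2\leq\frac{(2m)!}{m!}\gamma^{-2m}\norm g_{H_\gamma}^2$.
\end{description}

Local polynomial approximation is the usual way to estimate the size of $H_\gamma$, see \cite{VZ,YD} and, for bounds on the effective dimension, \cite{JAT}. The point of the next lemma is to use cells of size $\gamma\sqrt\ell$, whereas \cite{HS} uses cells of size $\gamma$.

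\begin{lem}\label{lem:width}
Assume (DIM), and let $S:=\supp\P_X$, $\gamma>0$ and $\ell\geq\log2$. There is a vector space $V$ of Borel functions with
\begin{align*}
\dim V\leq C\big(1+(\gamma^2\ell)^{-\varrho/2}\big)\ell^d
\end{align*}
such that for every $g\in H_\gamma$ some $v\in V$ satisfies $\sup_S|g-v|\leq\e^{-\ell/2}\norm g_{H_\gamma}$. If (MAN) holds and $(\gamma^2\ell)^k\leq\gamma^2\e^{-\ell}$ for some $k\in\N$, then $\ell^d$ can be replaced by $\ell^{d'}$, with $C$ depending on $k$.
\end{lem}
\begin{proof}
We may assume $\norm g_{H_\gamma}=1$. Put $m:=\lceil19\ell\rceil$. Given $x_0$, let $g_m$ be the part of the expansion (G1) of $g$ with $|\nu|<m$. It is $k_\gamma(\cdot,x_0)$ times a polynomial of degree less than $m$. If $\norm{x-x_0}\leq2\gamma\sqrt\ell$, then $u:=2\norm{x-x_0}^2/\gamma^2\leq8\ell$. The Cauchy--Schwarz inequality and the multinomial theorem then give
\begin{align}\label{eqn:truncation}
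|g(x)-g_m(x)|^2\leq\e^{-u}\sum_{j\geq m}\frac{u^j}{j!}\leq\e^{(\e-1)u-m}\leq\e^{-3\ell}\leq\tfrac14\e^{-\ell}.
\end{align}
Let $t:=\min\{1,\gamma\sqrt\ell\}$ and let $a\in(0,1]$ be a constant. By (DIM) we can partition $S$ into at most $C(at)^{-\varrho}$ Borel cells of diameter at most $at$. In each cell we pick a point $x_0$. For the first claim we take $a=1$ and $v:=g_m$ on each cell. This requires at most $m^d$ dimensions per cell.

Now assume (MAN). We cover $\cM$ by finitely many open boxes, in each of which the manifold is the graph, over $d'$ of the coordinates, of a function with bounded derivatives up to order $k$. Taylor expansion of these functions yields constants $t_0,C_k>0$ with the following property. For every $x_0\in\cM$ there is a polynomial map $T:\R^d\to\R^d$ of degree at most $k$, depending on only $d'$ coordinates, with
\begin{align*}
\norm{T(x)-x}\leq C_k\norm{x-x_0}^k\qquad\text{for all }x\in\cM\text{ with }\norm{x-x_0}\leq t_0 .
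\end{align*}
Choose $a\leq t_0$ with $C_ka^k\leq1/4$, and put $v:=g_m\circ T$ on the cell of $x_0$. On this cell
\begin{align*}
\norm{T(x)-x}\leq t^k/4\leq\tfrac14\min\{t,\gamma\e^{-\ell/2}\}.
\end{align*}
Hence $|g(x)-g(T(x))|\leq\frac12\e^{-\ell/2}$ by (G4), and (\ref{eqn:truncation}) applies at the point $T(x)$. Together these give $|g(x)-v(x)|\leq\e^{-\ell/2}$. On the cell, $v$ is the fixed function $k_\gamma(T(\cdot),x_0)$ times a polynomial of degree less than $km$ in $d'$ variables. So $(km)^{d'}$ dimensions per cell suffice.
\end{proof}

\subsection{A General Oracle Inequality}\label{sec:general}
The proof of the next lemma uses a Gaussian perturbation, as do the PAC-Bayesian arguments in \cite{AC,Oli}. Here, however, the covariance of the perturbation depends on the data. We control this dependence by discarding a random half of the sample.

\begin{lem}\label{lem:comparison}
Let $V$ be an $N$-dimensional space of measurable real functions on a probability space $(X,\mu)$, and let $x_1,\ldots,x_n$ be drawn independently from $\mu$. For every $\tau>0$, with probability at least $1-\e^{-\tau}$,
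\begin{align*}
\int\min\{v^2,1\}\d\mu\leq16\Big(\norm v_D^2+\frac{N+1+\tau}{n}\Big)\qquad\text{for all }v\in V.
\end{align*}
\end{lem}
\begin{proof}
Choose a basis $\varphi=(\varphi_1,\ldots,\varphi_N)^\top$ of $V$. For $z\in\R^N$ write $v_z:=z^\top\varphi$ and $\Psi(z):=\int\min\{v_z^2,1\}\d\mu\in[0,1]$. Fix $\varepsilon>0$. For $I\subset\{1,\ldots,n\}$ define a matrix and a Gaussian probability density by
\begin{align*}
A_I:=\varepsilon\,\mathrm{Id}+\sum_{i\in I}\varphi(x_i)\varphi(x_i)^\top,\qquad p_I(z):=\pi^{-N/2}\sqrt{\det A_I}\,\exp(-z^\top A_Iz).
\end{align*}
We omit the index if $I=\{1,\ldots,n\}$.

Let $I$ be a uniformly random subset. By the Cauchy--Binet formula, $\det A_I$ is a polynomial of degree at most $N$ in the indicators $\mathbf 1_{i\in I}$, with nonnegative coefficients. Thus $\E_I\det A_I\geq2^{-N}\det A$. Since $\det A_I\leq\det A$, it follows that $\E_I\sqrt{\det A_I}\geq2^{-N}\sqrt{\det A}$, that is,
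\begin{align*}
p(z)\leq2^N\,\E_I\Big[p_I(z)\prod_{i\notin I}\e^{-v_z(x_i)^2}\Big].
\end{align*}
For fixed $I$ and $z$, the factors with $i\notin I$ are independent of each other and of $p_I(z)$. Each has expectation at most $\e^{-\Psi(z)/2}$, because $\e^{-t}\leq1-\frac12\min\{t,1\}$ for $t\geq0$. Therefore
\begin{align*}
\E\int p(z)\e^{n\Psi(z)/8}\d z\leq2^N\,\E_I\int\E[p_I(z)]\,\e^{(n/8-|I^c|/2)\Psi(z)}\d z .
\end{align*}
The inner integral is at most $1$ if $|I^c|\geq n/4$, and it is always at most $\e^{n/8}$. By Hoeffding's inequality the event $|I^c|<n/4$ has probability at most $\e^{-n/8}$. So the right hand side is at most $2^{N+1}$. By Markov's inequality, with probability at least $1-\e^{-\tau}$,
\begin{align}\label{eqn:expmoment}
\int p(z)\e^{n\Psi(z)/8}\d z\leq2^{N+1}\e^\tau .
\end{align}

Now fix a sample satisfying (\ref{eqn:expmoment}), take any $z_0\in\R^N$, and let $\zeta$ have density $p$. We have $\Psi(z_0+\zeta)+\Psi(z_0-\zeta)\geq\Psi(z_0)$ since $\max\{|a+b|,|a-b|\}\geq|a|$. By the substitution $z=z_0+\zeta$, Jensen's inequality and the symmetry of $\zeta$, the integral in (\ref{eqn:expmoment}) equals
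\begin{align*}
\E_\zeta\exp\Big(-z_0^\top Az_0-2z_0^\top A\zeta+\frac n8\Psi(z_0+\zeta)\Big)\geq\exp\Big(-z_0^\top Az_0+\frac n{16}\Psi(z_0)\Big).
\end{align*}
Hence, with probability at least $1-\e^{-\tau}$,
\begin{align*}
\frac n{16}\Psi(z_0)\leq n\norm{v_{z_0}}_D^2+\varepsilon\norm{z_0}^2+N+1+\tau\qquad\text{for all }z_0\in\R^N.
\end{align*}
These events decrease as $\varepsilon\downarrow0$, and the claim holds on their intersection.
\end{proof}

\begin{thm}\label{thm:general}
Let $H$ be a separable RKHS of measurable functions, let $\lambda>0$, and let $f_D$ solve (\ref{eqn:svm}) with $H$ in place of $H_\gamma$. Let $\P_X(S)=1$, and let $V$ be a space of measurable functions of dimension at most $N$, where $N\geq1$. Suppose that for every $g\in H$ some $v\in V$ satisfies $\sup_S|g-v|\leq\sqrt{\lambda/n}\,\norm g_H$. Fix $f_0\in H$ with $|f_0-f^*|\leq B$ almost surely. Then for every $\tau>0$, with probability at least $1-3\e^{-\tau}$,
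\begin{align*}
\Ex(\clip f_D)\leq C_0\Big(\lambda\norm{f_0}_H^2+\Ex(f_0)+\frac{M^2N+(M^2+B^2)\tau}{n}\Big),
\end{align*}
where $C_0$ is a universal constant.
\end{thm}
\begin{proof}
The minimizer satisfies the normal equation
\begin{align}\label{eqn:normal}
\lambda\langle f_D,g\rangle_H=\langle y-f_D,g\rangle_D\qquad\text{for all }g\in H.
\end{align}
Take $g:=f_D-f_0$, and put $\xi_i:=y_i-f^*(x_i)$ and $E^2:=\norm g_D^2+\lambda\norm g_H^2$. Then (\ref{eqn:normal}) reads
\begin{align*}
E^2=\langle\xi,g\rangle_D+\langle f^*-f_0,g\rangle_D-\lambda\langle f_0,g\rangle_H .
\end{align*}
Choose $v\in V$ with $\sup_S|g-v|\leq E/\sqrt n$, so that $\norm v_D\leq2E$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\{(v'(x_i))_i:v'\in V\}$. As $|\xi_i|\leq2M$, we have $\langle\xi,g\rangle_D\leq2E\norm{\Pi\xi}_D+2ME/\sqrt n$. Hence
\begin{align}\label{eqn:E}
E\leq2\norm{\Pi\xi}_D+2M/\sqrt n+\norm{f^*-f_0}_D+\sqrt\lambda\norm{f_0}_H .
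\end{align}

Condition on the inputs and let $\zeta$ be a standard Gaussian vector in $\R^n$. The $\xi_i$ are independent, centered, and range over intervals of length $2M$. Hoeffding's lemma gives
\begin{align*}
\E\exp\frac{\norm{\Pi\xi}^2}{4M^2}=\E\exp\frac{\xi^\top\Pi\zeta}{\sqrt2M}\leq\E\exp\frac{\norm{\Pi\zeta}^2}4\leq2^{N/2}.
\end{align*}
So $\norm{\Pi\xi}_D^2\leq4M^2(N+\tau)/n$ with probability at least $1-\e^{-\tau}$. Next, $Z:=(f_0-f^*)^2/B^2\in[0,1]$ satisfies $\E\e^Z\leq\e^{2\E Z}$. So $\norm{f^*-f_0}_D^2\leq2\Ex(f_0)+B^2\tau/n$ with probability at least $1-\e^{-\tau}$. Finally, Lemma \ref{lem:comparison} applied to $v/(2M)$ shows that, with probability at least $1-\e^{-\tau}$,
\begin{align*}
\int\min\{v^2,4M^2\}\d\P_X\leq64E^2+64M^2\,\frac{N+1+\tau}n .
\end{align*}
Almost surely $|\clip f_D-f^*|\leq\min\{|v|,2M\}+E/\sqrt n+|f_0-f^*|$. Squaring, integrating, and inserting (\ref{eqn:E}) and the three bounds proves the theorem.
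\end{proof}

\subsection{Proofs related to Section \ref{sec:upper}}\label{sec:proofs_upper}
We use the signed combination of dilated kernels from \cite{ES,HS}, with two changes. The kernel is band-limited instead of Gaussian, and $f^*$ is first cut off outside a thin neighborhood of the support.

\begin{lem}\label{lem:approx}
Let $\P\in\cB$, $\epsilon>0$ and $0<h\leq\gamma\leq1$. There is an $f_0\in H_\gamma$ with
\begin{align*}
\norm{f_0}_\infty\leq C,\qquad\Ex(f_0)\leq Ch^{2\alpha},\qquad\norm{f_0}_{H_\gamma}^2\leq Ch^{-\varrho-\epsilon}\e^{\gamma^2/(4h^2)},
\end{align*}
where $C$ also depends on $\epsilon$.
\end{lem}
\begin{proof}
We may assume $\epsilon<d$. Fix a real even Schwartz function $\phi$ with $\int\phi=1$ whose Fourier transform vanishes outside the unit ball. Put
\begin{align*}
G:=\sum_{j=1}^s\binom sj(-1)^{j-1}j^{-d}\phi(\cdot/j),\qquad G_h:=h^{-d}G(\cdot/h).
\end{align*}
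A change of variables gives $f^*(x)-G_h*f^*(x)=(-1)^s\int\phi(t)\Delta^s_{ht}f^*(x)\d t$. By Minkowski's integral inequality, $\norm{f^*-G_h*f^*}_{L_2(\P_X)}\leq Rh^\alpha\int|\phi(t)|\norm t^\alpha\d t$.

Let $\eta:=h^{1-\epsilon/d}$, let $U$ be the closed $\eta$-neighborhood of $\supp\P_X$, and define $f_0:=G_h*(f^*\mathbf 1_U)$. Then $\norm{f_0}_\infty\leq R\norm G_{L_1}$. On $\supp\P_X$, the rapid decay of $G$ gives
\begin{align*}
|f_0-G_h*f^*|\leq R\int_{\norm t>h^{-\epsilon/d}}|G(t)|\d t\leq Ch^\alpha ,
\end{align*}
which proves the second claim. By (DIM) the volume of $U$ is at most $C\eta^{d-\varrho}$, so $\norm{f_0}_{L_2(\R^d)}^2\leq C\eta^{d-\varrho}$ by Young's inequality. The third claim follows from (G3) and $\gamma^{-d}\eta^{d-\varrho}\leq h^{-\varrho-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Since $\e^{-\ell/2}=\sqrt{\lambda/n}$, we can apply Theorem \ref{thm:general} with $V$ from Lemma \ref{lem:width} and $f_0$ from Lemma \ref{lem:approx}.
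\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
A clipped function has excess risk at most $4M^2$, so we may assume that $n$ is large. Apply Theorem \ref{thm:oracle} with
\begin{align*}
h:=\frac{\gamma_n}{\sqrt{2(b-1)\log n}}\asymp h_n,\qquad\epsilon:=\frac{(b-1)(2\alpha+\varrho)}2 .
\end{align*}
Here $\ell\asymp\log n$, and both $\gamma_n^2$ and $\gamma_n^2\ell$ equal $n^{-2/(2\alpha+\varrho)+o(1)}$. The condition needed under (MAN) therefore holds for any fixed $k>1+(b+1)(2\alpha+\varrho)/2$.

We have $\e^{\gamma_n^2/(4h^2)}=n^{(b-1)/2}$ and $h^{-2\alpha-\varrho-\epsilon}\leq Cn^{1+(b-1)/2}$. So the first term of (\ref{eqn:oracle}) is at most $Ch^{2\alpha}$. The third term is of order
\begin{align*}
(h_n\log n)^{-\varrho}\,\frac{\log^{d'}n}n=h_n^{2\alpha}=r_n .
\end{align*}
It remains to replace $\tau$ by $\tau+\log3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
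Let $m:=\lfloor n/2\rfloor+1$, and again assume that $n$ is large. We condition on $D_1$ and use the oracle inequality for empirical risk minimization over a finite set \cite[Theorem 7.2 and Example 7.3]{SC}. It states that, with probability at least $1-\e^{-\tau}$,
\begin{align*}
\Ex(\clip f_{D_1,\lambda_{D_2},\gamma_{D_2}})\leq6\min_{\gamma\in\Gamma_n}\Ex(\clip f_{D_1,n^{-2},\gamma})+\frac{512M^2(\tau+\log(1+|\Gamma_n|))}{n-m}.
\end{align*}
We have $n^{-2}\asymp m^{-2}$, and $\Gamma_n$ contains a point within a factor $2$ of $h_m\sqrt{\log m}$. By Corollary \ref{cor:rates} the minimum is at most $C(r_m+\tau/m)$ with probability at least $1-\e^{-\tau}$. Since $r_m\asymp r_n$ and $\log(1+|\Gamma_n|)\leq Cnr_n$, the claim follows after replacing $\tau$ by $\tau+\log2$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:lower}}\label{sec:proofs_lower}
We use $\theta,q,\delta$ and $A_k$ from Example \ref{exa:cantor}. For both lower bounds it suffices to work with distributions on $[-3,3]^d\times[-1,1]$ whose constant in (DIM) and whose H\"older constants are bounded independently of $n$, provided that we allow every clipping level $M\geq1$. Indeed, apply the map $(x,y)\mapsto(ax,a'y)$. For small $a>0$ the new support lies in $[-1,1]^d$ and has covering numbers at most $\max\{1,Ca^\varrho\varepsilon^{-\varrho}\}\leq\varepsilon^{-\varrho}$. A small $a'>0$ then meets the prescribed $M$ and $R$. The SVM for the new data with parameters $(\lambda,a\gamma)$ is $a'f_{D,\lambda,\gamma}(\cdot/a)$, so excess risks are multiplied by $(a')^2$.

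\begin{proof}[Proof of Proposition \ref{prop:minimax}]
Let $h:=n^{-1/(2\alpha+\varrho)}$. For the lower bound take the least $k$ with $\delta=q^k\leq h$. Fix a smooth $\chi:\R^d\to[0,1]$ supported in $(-1/2,1/2)^d$ with $\chi(0)=1$. For signs $\sigma=(\sigma_x)_{x\in A_k^d}$, let $\P_\sigma$ have the uniform marginal on $A_k^d$ and labels $\pm1$ with mean $\frac14\delta^\alpha\sum_x\sigma_x\chi((\cdot-x)/\delta)$. These functions have uniformly bounded H\"older constants. If $\sigma$ and $\sigma'$ differ in one entry, the Kullback--Leibler divergence between $\P_\sigma^n$ and $\P_{\sigma'}^n$ is at most $n\delta^{\varrho+2\alpha}\leq1$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, every estimator of $\sigma$ errs, for some $\sigma$, in a constant fraction of the entries on average. Applied to the signs of $f_D$, this gives $\max_\sigma\E\,\mathcal E_{\P_\sigma}(f_D)\geq c\delta^{2\alpha}\geq ch^{2\alpha}$.

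For the upper bound, partition $\R^d$ into cubes of side $h$. Let $H$ consist of the piecewise polynomials of degree less than $\alpha$, normed by the $\ell_2$-norm of their Taylor coefficients at the centers. At most $Ch^{-\varrho}$ cubes meet $\supp\P_X$. Let $V\subset H$ consist of the functions that vanish on all other cubes, and let $f_0\in V$ be given by the Taylor polynomials of $f^*$. Then $\dim V+\norm{f_0}_H^2\leq Ch^{-\varrho}$, and $|f_0-f^*|\leq Ch^\alpha$ on the support. Theorem \ref{thm:general} with $\lambda=1/n$ gives the claim.
\end{proof}

The distribution for Theorem \ref{thm:lower} has three parts. Two of them carry noiseless labels and can be learned only if $\lambda$ is small in terms of $\gamma$. The third is a Cantor set carrying pure noise, which the SVM then nearly interpolates. We prepare the proof with two lemmas.

\begin{lem}\label{lem:product}
Let $\theta<1$, and let $Z\subset\R$ consist of at most $2^{k+1}$ points at distance at least $1$ from $[0,1]$. For all $a\in A_k$ and $t>0$,
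\begin{align*}
\prod_{y\in(A_k\cup Z)\setminus\{a\}}\Big(1+\frac t{|a-y|}\Big)\leq\exp\big(C_\theta(t/\delta)^\theta\big),
\end{align*}
where $C_\theta$ depends only on $\theta$.
\end{lem}
\begin{proof}
Let $\omega(s)$ be the number of these $y$ with $|a-y|\leq s$. Exactly $2^{k-1-j}$ points of $A_k$ first differ from $a$ at position $j$, and their distance to $a$ is at least $(1-2q)q^j>0$. Since $2^{-j}=q^{j\theta}$, the set $A_k$ contributes at most $2^k(s/(1-2q))^\theta$ to $\omega(s)$. The set $Z$ contributes at most $2^{k+1}s^\theta$. Thus $\omega(s)\leq C(s/\delta)^\theta$, and the logarithm of the product equals
\begin{align*}
\int_0^\infty\frac{t\,\omega(s)}{s(s+t)}\d s\leq C\Big(\frac t\delta\Big)^\theta\int_0^\infty\frac{s^{\theta-1}}{1+s}\d s .
\end{align*}
The last integral is finite because $0<\theta<1$.
\end{proof}

\begin{lem}\label{lem:bessel}
Let $S\subset\R^d$ be finite and $Q:=\sup_{y\in\R^d}\sum_{x\in S}\e^{-\norm{y-x}^2/(2\gamma^2)}$.
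\begin{enumerate}
\item[(i)] Every $f\in H_\gamma$ satisfies $\sum_{x\in S}f(x)^2\leq Q\norm f_{H_\gamma}^2$.
\item[(ii)] Let $p_x$, $x\in S$, be real polynomials with $|p_x(z)|^2\leq\Phi\,\e^{\norm{z-x}^2/\gamma^2}$ for all $z\in\mathbb C^d$. Then for all real $v_x$,
\begin{align*}
\Big\Vert\sum_{x\in S}v_x\,p_x\,k_\gamma(\cdot,x)\Big\Vert_{H_\gamma}^2\leq4^d\,\Phi Q\sum_{x\in S}v_x^2 .
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
The row sums of the kernel matrix on $S$ are at most $Q$, hence so is its operator norm. This gives (i). For (ii), let $g$ be the entire extension of the sum. Then
\begin{align*}
|g(z)|\e^{-2\norm{\operatorname{Im}z}^2/\gamma^2}\leq\sum_x|v_x||p_x(z)|\e^{-\norm{z-x}^2/\gamma^2}\leq\sqrt\Phi\sum_x|v_x|\e^{-\norm{z-x}^2/(2\gamma^2)} .
\end{align*}
By the Cauchy--Schwarz inequality the square of this is at most $\Phi Q\sum_xv_x^2\e^{-\norm{z-x}^2/(2\gamma^2)}$. Each of these Gaussians has integral $(2\pi\gamma^2)^d$ over $\mathbb C^d$, and (G2) applies.
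\end{proof}

We also need divided differences. For a set $T$ of $J+1\geq2$ real numbers let
\begin{align*}
[T]F:=\sum_{t\in T}\frac{F(t)}{\prod_{t'\in T\setminus\{t\}}(t-t')} .
\end{align*}
This equals $F^{(J)}(\xi)/J!$ for some $\xi$. If $F$ is the restriction of $f\in H_\gamma$ to a line with unit speed, then (G4), together with $(2J)!\leq4^J(J!)^2$ and $J!\geq(J/\e)^J$, gives
\begin{align}\label{eqn:divided}
|[T]F|^2\leq\Big(\frac{4\e}{J\gamma^2}\Big)^J\norm f_{H_\gamma}^2 .
\end{align}
Finally, for $a>0$ we have
\begin{align}\label{eqn:crude}
\sup_{t\geq0}\,(1+t/a)^{2J}\e^{-t^2/\gamma^2}\leq(1+\gamma\sqrt J/a)^{2J},
\end{align}
because the function under the supremum decreases for $t\geq\gamma\sqrt J$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The second statement follows from the first one in $\R^{d'}$, if we let $f^*$ be constant in the remaining coordinates. We prove the first. Throughout, $n$ is large, and neither the constants nor the threshold for $n$ depend on $\lambda$ or $\gamma$.

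\medskip\noindent\emph{Step 1: The distribution.} Write $L:=\log n$, $h:=h_n$, $r:=r_n$ and $w:=r^{3/4}$. Let $\kappa\geq1$ be a constant, to be fixed in Step 4, on which $C$ and $c$ may depend. Choose $k$ with
\begin{align*}
\kappa hL^{1-1/\theta}\leq\delta=q^k<q^{-1}\kappa hL^{1-1/\theta},
\end{align*}
and put $A:=A_k$. Then $N:=|A^d|=\delta^{-\varrho}\asymp h^{-\varrho}L^{d-\varrho}=nr$. Let $K:=\lfloor h^{-\beta}\rfloor$, where $\beta:=\varrho$ if $d=1$, and $\beta$ is a fixed number in $(\theta,\min\{1,\varrho\})$ if $d\geq2$. Both $N$ and $K$ are at least $n^c$, and
\begin{align}\label{eqn:sizes}
2^k=N\asymp KL^{1-\varrho}\quad\text{if }d=1,\qquad\qquad2^k=o(K)\quad\text{if }d\geq2 .
\end{align}
Put $b_j:=-2+jh\in[-2,-1]$ for $j=1,\ldots,K$. Let $\iota(t):=t$ if $d=1$, and $\iota(t):=(t,-1,0,\ldots,0)$ otherwise. The marginal $\P_X$ is uniform on each of the following three sets:
\begin{center}
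\begin{tabular}{lll}
set & total mass & label\\\hline
$S_0:=A^d$ & $1/2$ & $\pm1$ with equal probability\\
$S_1:=(A+2)\times A^{d-1}$ & $w$ & $1$\\
$S_2:=\{\iota(b_1),\ldots,\iota(b_K)\}$ & $1/2-w$ & $(-1)^jh^\alpha$ at $\iota(b_j)$
\end{tabular}
\end{center}
We have $\cN(S_2,\varepsilon)\leq\min\{K,1+Kh/\varepsilon\}\leq2\varepsilon^{-\beta}$ for $\varepsilon<1$. So (DIM) holds with constant $2^{d+1}+2$. Fix smooth functions $\chi_1,\chi_2$ on $\R$ with compact supports in $(1,4)$ and $(-3,0)$, equal to $1$ on $[2,3]$ and $[-2,-1]$, respectively. With $t$ the first coordinate of $x$,
\begin{align*}
f^*(x):=\chi_1(t)+\chi_2(t)\,h^\alpha\cos(\pi(t+2)/h)
\end{align*}
is a version of the regression function. Its H\"older constants are bounded independently of $n$.

\medskip\noindent\emph{Step 2: A good event.} Let $n_x$ be the number of observations at $x$, and $\bar y(x)$ their mean label. For $x\in S_0\cup S_1$ we have $\E n_x\geq wn/N\geq n^c$. By Chernoff's bound, all these $n_x$ lie between half and twice their means, except with probability at most $\exp(-n^c)$. Given such counts, the variables $n_x\bar y(x)^2$, $x\in S_0$, are independent with mean $1$ and variance at most $2$. By Chebyshev's inequality, with probability at least $1-n^{-c}$ the counts are as described and
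\begin{align}\label{eqn:good}
\frac1{4N}\leq\frac{n_x}n\leq\frac1N\quad(x\in S_0),\qquad\qquad\frac N2\leq\sum_{x\in S_0}n_x\bar y(x)^2\leq2N .
\end{align}
From now on we fix such a sample. The rest of the proof is deterministic.

Let $\lambda,\gamma>0$ be arbitrary and $f:=f_{D,\lambda,\gamma}$. Replacing each $y_i$ by $\bar y(x_i)$ changes the objective in (\ref{eqn:svm}) only by a constant. So (\ref{eqn:normal}) holds with $\bar y$ in place of $y$, and comparison with the zero function gives
\begin{align}\label{eqn:energy}
\lambda\norm f_{H_\gamma}^2+\norm{\bar y-f}_D^2\leq\norm{\bar y}_D^2\leq2N/n+2w+r\leq3w .
\end{align}
As $N/n\asymp r$, the theorem follows if we derive a contradiction from
\begin{align}\label{eqn:assume}
\Ex(\clip f)\leq\min\Big\{\frac r{128},\frac N{8n}\Big\}.
\end{align}
We will show that (\ref{eqn:assume}) implies
\begin{align}\label{eqn:goal}
\sigma^2:=\sum_{x\in S_0}\frac{n_x}n(\bar y(x)-f(x))^2\leq\frac N{32n}.
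\end{align}
This suffices. Indeed, on $S_0$ we have $f^*=0$, $|\bar y-\clip f|\leq|\bar y-f|$ and $\P_X(\{x\})\geq n_x/(2n)$. Hence (\ref{eqn:good}), (\ref{eqn:goal}) and the triangle inequality give
\begin{align*}
\Ex(\clip f)\geq\frac12\sum_{x\in S_0}\frac{n_x}n\clip f(x)^2\geq\frac12\bigg(\sqrt{\frac N{2n}}-\sqrt{\frac N{32n}}\bigg)^2=\frac{9N}{64n}>\frac N{8n}.
\end{align*}

\medskip\noindent\emph{Step 3: A small risk forces a small $\lambda$.} Let $Q$ be the quantity in Lemma \ref{lem:bessel} for $S_0$, or equivalently for its translate $S_1$. As $A$ is $\delta$-separated, $1\leq Q\leq C(1+\gamma/\delta)^d$. We have $f\geq1/2$ on at least half of $S_1$, since otherwise $\Ex(\clip f)\geq w/8>r$. Lemma \ref{lem:bessel}(i) and (\ref{eqn:energy}) give $N/8\leq3wQ/\lambda$, that is,
\begin{align}\label{eqn:lambda1}
\lambda\leq24wQ/N .
\end{align}

Next let $F:=f\circ\iota$, and call an index $j$ bad if $(-1)^jF(b_j)<h^\alpha/2$. Each bad index contributes at least $r/(16K)$ to $\Ex(\clip f)$, so there are at most $K/8$ of them. Let $m$ be an integer with $1\leq m\leq K/4$. There are at least $K/(4(m+1))$ disjoint blocks of $2(m+1)$ consecutive indices, and one of them contains at most $(m+1)/2$ bad indices. Split this block into $m+1$ consecutive pairs. At least half of the pairs contain no bad index. We thus find points $t_0<\dots<t_m$ among the $b_j$ such that
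\begin{align}\label{eqn:alternation}
t_m-t_0\leq4mh,\qquad|F(t_i)|\geq h^\alpha/2,\qquad\text{the signs of }F(t_i)\text{ alternate}.
\end{align}
All terms of $[\{t_0,\ldots,t_m\}]F$ have the same sign, so its modulus is at least $\frac12h^\alpha(4mh)^{-m}$. With $u:=\gamma^2/h^2$, the bounds (\ref{eqn:divided}) and (\ref{eqn:energy}) yield
\begin{align}\label{eqn:lambda2}
\lambda\leq\frac{12w}r\Big(\frac{64\e m}u\Big)^m\leq n\Big(\frac{200m}u\Big)^m\qquad\text{for }1\leq m\leq K/4 .
\end{align}

\medskip\noindent\emph{Step 4: A small $\lambda$ forces interpolation.} If $d=1$, let $Z_1:=(A+2)\cup\{b_1,\ldots,b_K\}$. If $d\geq2$, let $Z_1:=A+2$, $Z_2:=\{-1\}$, and $Z_i:=\emptyset$ for $i>2$. By (\ref{eqn:sizes}) these sets are admissible in Lemma \ref{lem:product}. For $x=(a_1,\ldots,a_d)\in S_0$, the polynomial
\begin{align*}
p_x(z):=\prod_{i=1}^d\ \prod_{y\in(A\cup Z_i)\setminus\{a_i\}}\frac{z_i-y}{a_i-y}
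\end{align*}
equals $1$ at $x$ and vanishes on the rest of $\supp\P_X$. Let $\Phi$ be the least constant admissible for these polynomials in Lemma \ref{lem:bessel}(ii). We test (\ref{eqn:normal}) with
\begin{align*}
g:=\sum_{x\in S_0}(\bar y(x)-f(x))\,p_x\,k_\gamma(\cdot,x).
\end{align*}
By (\ref{eqn:energy}), Lemma \ref{lem:bessel} and (\ref{eqn:good}) we get $\sigma^2=\lambda\langle f,g\rangle_{H_\gamma}\leq(3w\lambda)^{1/2}(4^{d+1}\Phi QN\sigma^2)^{1/2}$. So $\sigma^2\leq Cw\lambda N\Phi Q$. Since $wr^{1/2}=o(N/n)$, the bound (\ref{eqn:goal}) holds whenever
\begin{align}\label{eqn:sufficient}
\lambda N\Phi Q\leq r^{1/2}.
\end{align}

To estimate $\Phi$, note that each factor of $p_x(z)$ has modulus at most $1+\norm{z-x}/|a_i-y|$. Put $\vartheta:=\theta/(2-\theta)\in(0,1)$. By Lemma \ref{lem:product}, $\log\Phi\leq\sup_{t\geq0}(2dC_\theta(t/\delta)^\theta-t^2/\gamma^2)$, and this supremum is a constant multiple of $(\gamma/\delta)^{2\vartheta}$. Hence $\Phi Q^2\leq C\exp(C_1(\gamma/\delta)^{2\vartheta})$, where $C_1$ depends only on $d$ and $\theta$. The choice of $\delta$ and the identity $1/\theta-1/2=1/(2\vartheta)$ give $\gamma/\delta\leq\kappa^{-1}(u/L)^{1/2}L^{1/(2\vartheta)}$. Therefore
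\begin{align}\label{eqn:Phi}
\Phi Q^2\leq C\exp\big(\eta L(u/L)^\vartheta\big),\qquad\eta:=C_1\kappa^{-2\vartheta}.
\end{align}
We now fix $\kappa$ so large that $3600\eta\leq\alpha/(4(2\alpha+\varrho))$. In particular, $\eta\leq1/1200$.

\medskip\noindent\emph{Step 5: All bandwidths.} Let $u_1:=L(K/L)^{1/\vartheta}\geq K$. We distinguish four cases.

\smallskip\noindent\emph{Case 1: $u\leq3600L$.} By (\ref{eqn:lambda1}) and (\ref{eqn:Phi}) we have $\lambda N\Phi Q\leq24w\Phi Q^2\leq Cr^{3/4}n^{3600\eta}$. Since $r^{1/4}=n^{-\alpha/(2(2\alpha+\varrho))+o(1)}$, this gives (\ref{eqn:sufficient}).

\smallskip\noindent\emph{Case 2: $3600L\leq u\leq u_1$.} Let $\mu:=\min\{u,K\}\geq3600L$. With $m=\lfloor\mu/600\rfloor$, the bound (\ref{eqn:lambda2}) gives $\lambda\leq n\e^{1-\mu/600}$. Moreover, $L(u/L)^\vartheta\leq\mu$ because $L\leq u\leq u_1$. By (\ref{eqn:Phi}) we obtain $\lambda N\Phi Q\leq Cn^2\e^{-\mu/1200}\leq C/n$, which implies (\ref{eqn:sufficient}).

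\smallskip\noindent\emph{Case 3: $u\geq u_1$ and $d\geq2$.} Here $u\geq n^c$ and $50K/u\leq50(L/u)^{1-\vartheta}\leq u^{-c}$. With $m=\lfloor K/4\rfloor$, the bound (\ref{eqn:lambda2}) gives $\lambda\leq nu^{-cK}$. On the other hand, $|p_x(z)|\leq(1+\norm{z-x}/\delta)^J$ with $J:=3d\,2^k$. Each of $n$, $N$, $J$ and $\gamma/\delta$ is at most $u^C$, so (\ref{eqn:crude}) gives $nN\Phi Q\leq u^{C2^k}$. Since $2^k=o(K)$, we again obtain (\ref{eqn:sufficient}).

\smallskip\noindent\emph{Case 4: $u\geq u_1$ and $d=1$.} Now $S_2$ has fewer points than $S_0$, and (\ref{eqn:lambda2}) is too weak. We improve it by using that $f$ is also bounded on $W:=S_0\cup S_1$, and then we prove (\ref{eqn:goal}) directly. Let $m:=\lfloor K/4\rfloor$, $J:=2N+m\leq3N$ and $\Delta:=Kh\leq h^{1-\varrho}$. From (\ref{eqn:sizes}), $u\geq u_1$ and $1/\vartheta=(2-\varrho)/\varrho$ we get
\begin{align}\label{eqn:case4}
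\Delta^m\leq\e^{-cKL},\qquad N\log L=o(KL),\qquad\gamma^2N\geq L^{-C}.
\end{align}
Lemma \ref{lem:product} with $t=1$ and $Z=A\pm2$ gives
\begin{align}\label{eqn:W}
\prod_{y\in W\setminus\{x\}}\Big(1+\frac1{|x-y|}\Big)\leq\e^{CN}\qquad\text{for all }x\in W.
\end{align}

Consider $[T]f$ for $T:=W\cup\{t_0,\ldots,t_m\}$, with $t_i$ from (\ref{eqn:alternation}). As $W$ lies to the right of all $t_i$, the terms belonging to the $t_i$ have a common sign. Each has modulus at least $\frac12h^\alpha\Delta^{-m}5^{-2N}$. Every $x\in W$ has been sampled, so $|f(x)|\leq1+\sqrt{3wn}\leq n$ by (\ref{eqn:energy}). By (\ref{eqn:W}) and $|x-t_i|\geq1$, the terms belonging to $W$ have total modulus at most $\e^{CN}$. In view of (\ref{eqn:case4}) the former terms dominate, and $|[T]f|\geq\e^{-CN}\Delta^{-m}$. Now (\ref{eqn:divided}) and (\ref{eqn:energy}) give
\begin{align}\label{eqn:lambda3}
\lambda\leq\e^{CN}\Delta^{2m}(\gamma^2N)^{-J}.
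\end{align}

Fix $x\in S_0$ and let $g:=p\,k_\gamma(\cdot,x)$, where
\begin{align*}
p(z):=\Big(\frac{z+2}{x+2}\Big)^m\prod_{y\in W\setminus\{x\}}\frac{z-y}{x-y}.
\end{align*}
Then $g(x)=1$ and $g=0$ on $W\setminus\{x\}$. By (\ref{eqn:W}) and $1+t/a\leq(1+t)(1+1/a)$, the product over $W\setminus\{x\}$ has modulus at most $\e^{CN}(1+|z-x|)^{2N}$. Consequently, $|g|\leq\e^{CN}\Delta^m\leq\e^{-cKL}$ on $S_2$, and $|p(z)|\leq\e^{CN}(1+|z-x|)^J$ on $\mathbb C$. Lemma \ref{lem:bessel}(ii) for the set $\{x\}$ and (\ref{eqn:crude}) give $\norm g_{H_\gamma}^2\leq\e^{CN}(1+\gamma^2N)^J$. With (\ref{eqn:lambda3}) and (\ref{eqn:case4}) it follows that
\begin{align*}
\lambda\norm g_{H_\gamma}^2\leq\e^{CN}\Delta^{2m}(1+L^C)^{3N}\leq\e^{-cKL}.
\end{align*}
Testing (\ref{eqn:normal}) with $g$ and using (\ref{eqn:energy}), we conclude that
\begin{align*}
\frac{n_x}n\,|\bar y(x)-f(x)|\leq\sqrt{3w}\,\Big(\sqrt\lambda\,\norm g_{H_\gamma}+\max_{S_2}|g|\Big)\leq\e^{-cKL}.
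\end{align*}
This holds for every $x\in S_0$, and (\ref{eqn:goal}) follows.

\smallskip
In all four cases (\ref{eqn:assume}) implies (\ref{eqn:goal}), and hence a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J.-Y. Audibert and O. Catoni. Robust linear least squares regression. \emph{Ann. Statist.} 39, 2011.
\bibitem{CKP} I. Castillo, G. Kerkyacharian, and D. Picard. Thomas Bayes' walk on manifolds. \emph{Probab. Theory Related Fields} 158, 2014.
\bibitem{ES} M. Eberts and I. Steinwart. Optimal regression rates for SVMs using Gaussian kernels. \emph{Electron. J. Stat.} 7, 2013.
\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak, and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.
\bibitem{HS} T. Hamm and I. Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. \emph{Ann. Statist.} 49:3153--3180, 2021. Numbering as in arXiv:2003.06202.
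\bibitem{JAT} D. Janz, A. Akhavan, and A. B. Tsybakov. Maximum effective dimension and information gain. arXiv:2608.24450, 2026.
\bibitem{LSY} G. Lei, L. Shi, and X. Yuan. High-order Gaussian approximation of Besov functions on manifolds. arXiv:2610.27022, 2026.
\bibitem{LZL} Y. Li, H. Zhang, and Q. Lin. On the saturation effect of kernel ridge regression. \emph{ICLR}, 2023.
\bibitem{LR} H. Lin and M. Reimherr. Fixed-Gaussian spectral algorithms: minimax optimal rates for misspecified learning and transfer. arXiv:2501.10870, 2025.
\bibitem{LB} Y. Lin and L. D. Brown. Statistical properties of the method of regularization with periodic Gaussian reproducing kernel. \emph{Ann. Statist.} 32, 2004.
\bibitem{MVZ} J. Mourtada, T. Va\v{s}kevi\v{c}ius, and N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919, 2021.
\bibitem{NI} R. Nakada and M. Imaizumi. Adaptive approximation and generalization of deep neural network with intrinsic dimensionality. \emph{J. Mach. Learn. Res.} 21, 2020.
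\bibitem{Oli} R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 2016.
\bibitem{SC} I. Steinwart and A. Christmann. \emph{Support Vector Machines}. Springer, 2008.
\bibitem{Stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem{TWCD} T. Tang, N. Wu, X. Cheng, and D. Dunson. Adaptive Bayesian regression on data with low intrinsic dimensionality. arXiv:2407.09286, 2024.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{VZ} A. W. van der Vaart and J. H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.} 37, 2009.
\bibitem{Wen} H. Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.
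\bibitem{YD} Y. Yang and D. B. Dunson. Bayesian manifold regression. \emph{Ann. Statist.} 44, 2016.
\end{thebibliography}

\end{document}
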